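\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\mh}{{\mathcal H}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hlo}{H_{\Lambda,0}}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The stability threshold for relatively bounded quantum perturbations of classical lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We perturb a gapped classical Hamiltonian on $\zz^\nu$ by local quadratic forms with an arbitrary relative bound $\alpha<1$. We prove that the ground state stays gapped, clustering and analytic if the additive constant in the form bound is at most of order $(1-\alpha)^{1+\nu/2}$, or if an additional bounded perturbation is at most of order $(1-\alpha)^{1+\nu/4}$. Translation invariance is not assumed, and both thresholds are optimal up to a constant factor in every dimension. For $\nu\le2$ the exponents are optimal even among translation invariant systems. We also show that a gapped product ground state of an unbounded non-classical interaction can be unstable under arbitrarily weak bounded perturbations.

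\section{Introduction and results}

A gapped product ground state of a classical lattice Hamiltonian survives weak quantum perturbations \cite{KT,DK}. Yarotsky \cite{Y} extended this to perturbations bounded relative to the Hamiltonian in the form sense, and derived the stability of the AKLT chain. His argument was later applied to other matrix product states \cite{SW}. In these applications the relative bound $\alpha$ is close to $1$, and one needs to know how large a further perturbation may be. The sufficient condition in \cite{Y} is of order $(1-\alpha)^{\varkappa(\nu+1)}$, with any $\varkappa>1$. Later stability theorems cover frustration-free models with bounded interactions \cite{BHM,MZ,NSY}, and unbounded interactions with a small relative bound \cite{DFP}. As far as we know, none of them identifies the threshold as $\alpha\to1$. In this paper we find it.

We use the framework of \cite{Y}, without translation invariance. Each site $x\in\zz^\nu$ carries a Hilbert space $\mh_x$, of any dimension, with a unit vector $\Omega_x$. Tensor products of these vectors are all denoted by $\Omega$. Let $\Lambda$ be a cube with periodic boundary conditions. Fix a finite set $\Lambda_0\ni0$ and put $\Lambda_x=\Lambda_0+x$. Distances are taken in the maximum norm. The Hamiltonian is
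$$H_\Lambda=\hlo+\sum_{x\in\Lambda}\phi_x,\qquad \hlo=\sum_{x\in\Lambda}h_x .$$
The self-adjoint, possibly unbounded operator $h_x$ acts on the sites of $\Lambda_x$ and is classical. This means that each $\mh_y$ has a fixed resolution of the identity, which includes the projector onto $\Omega_y$, and $h_x$ is a function of the product resolution. Let $p_x$ be the projector onto $\Omega$ in $\Lambda_x$ and let $q_x=1-p_x$. We assume
$$h_xp_x=0,\qquad h_x\ge q_x .$$
The perturbation $\phi_x$ is a symmetric form on the sites of $\Lambda_x$, defined on the form domain of $h_x$. We identify operators with their forms, write $\theta[v]=\theta(v,v)$, and understand sums as form sums. Terms which wrap around the boundary may depend on $\Lambda$; the other terms may not.

Our first result needs only the form bound
\begin{equation}\label{form}
|\phi_x[v]|\le\alpha h_x[v]+\beta\|v\|^2 .
\end{equation}
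Under this hypothesis Theorem 1 of \cite{Y} requires $\alpha$ to be small.

\begin{theor}
There are positive $\delta,\gamma,c$, depending only on $\nu$ and $\Lambda_0$, with the following property. Let $0\le\alpha<1$, and let (\ref{form}) hold with
$$\beta\le\delta(1-\alpha)^{1+\nu/2}.$$

1) For every $\Lambda$, the operator $H_\Lambda$ has a non-degenerate ground state $\Omega_\Lambda$, with a spectral gap of at least $\gamma(1-\alpha)$.

2) For every bounded local $A$, the limit $\omega(A)=\lim_{\Lambda\nearrow\zz^\nu}\langle\Omega_\Lambda,A\Omega_\Lambda\rangle$ exists.

3) If $A_1,A_2$ act on finite sets $V_1,V_2$, then
$$|\omega(A_1A_2)-\omega(A_1)\omega(A_2)|\le c^{|V_1|+|V_2|}e^{-\gamma\sqrt{1-\alpha}\,\dist(V_1,V_2)}\|A_1\|\|A_2\| .$$

4) If the $\phi_x$ depend analytically on real parameters, while satisfying the hypotheses, then $\omega(A)$ is analytic in these parameters.
\end{theor}

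In 4), analytic dependence means that the operators $(h_x+1)^{-1/2}\phi_x(h_x+1)^{-1/2}$ extend holomorphically to a complex neighbourhood of each parameter value, with the neighbourhood and a norm bound independent of $x$ and $\Lambda$.

Theorem 2 of \cite{Y} reaches all $\alpha<1$ for perturbations which split as
\begin{equation}\label{split}
\phi_x=\phi_x^{(r)}+\phi_x^{(b)},\qquad|\phi_x^{(r)}[v]|\le\alpha h_x[v],\qquad\|\phi_x^{(b)}\|\le\beta .
\end{equation}
We lower its exponent from $\varkappa(\nu+1)$ to $1+\nu/4$. Moreover, the constant $\alpha$ is needed only in a one-sided bound on the whole sum.

\begin{theor}
Let $0\le\alpha<1$ and $\phi_x=\phi_x^{(r)}+\phi_x^{(b)}$, where
$$|\phi_x^{(r)}[v]|\le\kappa h_x[v],\qquad\sum_{x\in\Lambda}\phi_x^{(r)}\ge-\alpha\hlo,\qquad\|\phi_x^{(b)}\|\le\delta(1-\alpha)^{1+\nu/4}.$$
If $\delta=\delta(\nu,\Lambda_0,\kappa)>0$ is small enough, then statements 1)--4) hold, with $\gamma,c$ depending only on $\nu,\Lambda_0,\kappa$. In particular, they hold under (\ref{split}) with $\beta\le\delta(1-\alpha)^{1+\nu/4}$.
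\end{theor}

The next theorem shows that only the constant $\delta$ can be improved.

\begin{theor}
Let $\Lambda_0=\{0,e_1,\ldots,e_\nu\}$, where $e_i$ are the coordinate vectors. There is $C=C(\nu)$ such that the following systems exist for every $\alpha$ sufficiently close to $1$.

a) A periodic system with two qubits per site which satisfies (\ref{split}) with $\beta\le C(1-\alpha)^{1+\nu/4}$, and whose ground state is degenerate whenever the side of $\Lambda$ is a multiple of the period.

b) A translation invariant system with $\nu+2$ qubits per site which satisfies (\ref{split}) with
$$\beta\le C\begin{cases}(1-\alpha)^{5/4},&\nu=1,\\(1-\alpha)^{3/2}|\ln(1-\alpha)|^{1/2},&\nu=2,\\(1-\alpha)^{3/2},&\nu\ge3,\end{cases}$$
and whose ground state is degenerate for all large $\Lambda$.

These systems also satisfy (\ref{form}), with $\alpha,\beta$ replaced by $(1+\alpha)/2$ and $2\beta^2/(1-\alpha)$.
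\end{theor}

{\bf Remark.} By part a) and the last assertion, Theorems 1 and 2 are both sharp in every dimension. If one restricts them to translation invariant systems, as in \cite{Y}, then by b) they remain sharp for $\nu=1$, and sharp up to a logarithmic factor for $\nu=2$. For translation invariant systems with $\nu\ge3$ we have not determined the best exponent in Theorem 2. It lies between $3/2$ and $1+\nu/4$.

\medskip
{\bf Example.} Let $H=\sum_xA_x$, where the $A_x$ are translates of a self-adjoint, not necessarily classical operator $A$, and
\begin{equation}\label{ax}
A_xp_x=0,\qquad A_x\ge q_x .
\end{equation}
If $A$ is bounded, we apply Theorem 2 to $H/\|A\|$ with $h_x=q_x$ and $1-\alpha=1/\|A\|$. It shows that $H$ is stable under perturbations acting on the sets $\Lambda_x$, of norm up to $\delta\|A\|^{-\nu/4}$. In Example 2 of \cite{Y} it is conjectured that weak bounded perturbations are harmless for every $A$ satisfying (\ref{ax}). This fails for unbounded $A$.

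\begin{theor}
In every dimension there are a translation invariant interaction satisfying (\ref{ax}) and translation invariant one-site perturbations $\psi_x^{(j)}$, with $\|\psi_x^{(j)}\|\to0$ as $j\to\infty$, such that for each $j$ the operator $\sum_{x\in\Lambda}(A_x+\psi_x^{(j)})$ has a degenerate ground state for all large $\Lambda$.
\end{theor}

Like \cite{KT,Y}, we prove stability by a space-time cluster expansion. We expand in the set of blocks visited by excitations, and bound each term by a weighted energy inequality of Combes--Thomas and Davies type \cite{CT,D}. The main new point is an auxiliary qubit in each block, which records the visits while keeping the generator self-adjoint. This allows blocks of side $(1-\alpha)^{-1/2}$, with no logarithmic loss. That the correlation length of a frustration-free system is bounded by the inverse square root of its gap was shown in \cite{GH}. Our counterexamples use the P\'olya urn flow, which we take from \cite{LP}.

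\section{Proof of Theorems 1 and 2}

Put $g=1-\alpha$ and $\eta=4\delta g^{1+\nu/2}$, and assume $\delta\le1/4$. In Theorem 2 let $\beta$ be the bound on $\|\phi_x^{(b)}\|$. In both theorems $\beta\le g/4$.

We first bring the two sets of hypotheses to a common form. The number $c_x=\phi_x[\Omega]$ satisfies $|c_x|\le\beta$. Write $h_x+\phi_x-c_x=a_x+\tau_x$, where
$$a_x(u,v)=(h_x+\phi_x-c_x)(q_xu,q_xv),\qquad\tau_x(u,v)=\phi_x(q_xu,p_xv)+\phi_x(p_xu,q_xv).$$
We claim that there are a constant $\kappa_1\ge2$ and forms $k_x$ such that
\begin{gather}
|a_x[v]|\le\kappa_1h_x[v],\qquad\tfrac g2h_x\le k_x\le\kappa_1h_x,\qquad\sum_xa_x\ge\sum_xk_x,\label{a1}\\
|\tau_x(u,v)|\le\sqrt\eta\,\bigl(k_x[u]^{1/2}\|v\|+k_x[v]^{1/2}\|u\|\bigr).\label{a2}
\end{gather}
In Theorem 1 take $k_x=a_x$ and $\kappa_1=2$. Then (\ref{a1}) follows from $q_x\le h_x$. The form $h_x+\phi_x+\beta$ is nonnegative, so the Cauchy--Schwarz inequality gives
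$$|\phi_x(q_xu,p_xv)|^2\le\bigl(a_x[u]+2\beta\|q_xu\|^2\bigr)\,2\beta\|v\|^2\le4\beta\,a_x[u]\,\|v\|^2,$$
which implies (\ref{a2}). In Theorem 2 take $k_x=\frac g2h_x$ and $\kappa_1=\kappa+2$. Here $\phi_x^{(r)}(u,p_xv)=0$, and $\sum_xa_x\ge(g-2\beta)\hlo$. Also
$$|\phi_x(q_xu,p_xv)|^2\le\beta^2h_x[u]\,\|v\|^2=\frac{2\beta^2}{g}k_x[u]\,\|v\|^2,\qquad\frac{2\beta^2}g\le\eta .$$
This proves the claim.

For statement 4) we also allow forms $\zeta_x$ on $\Lambda_x$, not necessarily symmetric, with
\begin{equation}\label{a3}
\zeta_x[\Omega]=0,\qquad|\zeta_x(u,v)|\le\eta\,\|(h_x+1)^{1/2}u\|\,\|(h_x+1)^{1/2}v\| .
\end{equation}
From now on $H=\sum_x(a_x+\tau_x+\zeta_x)$, defined on the form domain $\mathcal Q$ of $\hlo$. If all $\zeta_x$ vanish, $H$ differs from $H_\Lambda$ by a constant.

The space $\mh_\Lambda=\otimes_{x\in\Lambda}\mh_x$ is the orthogonal sum of subspaces labelled by the set $X\subset\Lambda$ of excited sites, that is, sites in a state orthogonal to $\Omega_x$. A function $f(X)$ thus defines a bounded operator, which commutes with every $h_x$. Since $h_x\ge q_x$ and $x\in\Lambda_x$, we have $\hlo\ge|X|$.

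\begin{lemma}
Let $f$ be a real function of $X$. Suppose that whenever $X$ and $X'$ agree outside some $\Lambda_x$, the difference $|f(X)-f(X')|$ is at most $m$, and is at most $\lambda$ if both sets meet $\Lambda_x$. Assume $56\kappa_1\lambda^2\le g$ and $8\eta e^{2m}\le g$. If $v\in\mathcal Q$ and $p_xv=v$ for all $x$ outside a set $I$, then
$$\re H(e^fv,e^{-f}v)\ge\frac g8\hlo[v]-17\eta e^{2m}|I|\,\|v\|^2 .$$
\end{lemma}

\begin{proof}
Fix $x$ and put $f_x(X)=f(X)-f(X\cup\Lambda_x)$. The subtracted function acts only on sites outside $\Lambda_x$. Hence we may replace $f$ by $f_x$ in the $x$-th term of $H(e^fv,e^{-f}v)$. We have $\|f_x\|\le m$ and $\|f_xq_x\|\le\lambda\le1$.

Let $v_+=(\cosh f_x)v$ and $v_-=(\sinh f_x)v$. Since $f_x$ commutes with $h_x=h_xq_x$,
$$h_x[v_+-v]\le\lambda^4h_x[v],\qquad h_x[v_-]\le4\lambda^2h_x[v].$$
The form $a_x$ is symmetric, so the terms of first order in $v_-$ are imaginary, and
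$$\re a_x(e^{f_x}v,e^{-f_x}v)=a_x[v_+]-a_x[v_-]\ge a_x[v]-7\kappa_1\lambda^2h_x[v]\ge a_x[v]-\tfrac g8h_x[v].$$
Next, by (\ref{a1}),
$$k_x[e^{\pm f_x}v]^{1/2}\le k_x[v]^{1/2}+2\lambda\sqrt{\kappa_1}\,h_x[v]^{1/2}\le2k_x[v]^{1/2}.$$
Therefore (\ref{a2}) and (\ref{a3}) give
\begin{align*}
|\tau_x(e^{f_x}v,e^{-f_x}v)|&\le4\sqrt\eta\,e^mk_x[v]^{1/2}\|v\|\le\tfrac14k_x[v]+16\eta e^{2m}\|v\|^2,\\
|\zeta_x(e^{f_x}v,e^{-f_x}v)|&\le\tfrac g8h_x[v]+\eta e^{2m}\|v\|^2 .
\end{align*}
Both left sides vanish for $x\notin I$. Now sum over $x$ and use $\sum a_x-\frac14\sum k_x\ge\frac38g\hlo$.
\end{proof}

Taking $f=0$, we see that $H$ is a closed sectorial form. The same is true of its restrictions used below, so all of them generate holomorphic semigroups \cite{K}.

We now fix the scales. Let $\epsilon=\epsilon(\nu)\in(0,1)$ be a small number to be chosen later, and let $r_0=\diam\Lambda_0$. Set
$$\mu=1+\ln\frac2\epsilon,\qquad m=3^\nu|\Lambda_0|\mu,\qquad t=\frac{8\cdot3^\nu\mu}g,\qquad\ell=\Bigl\lceil m(r_0+1)\sqrt{56\kappa_1/g}\,\Bigr\rceil .$$
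Then choose $\delta$ so small that
\begin{equation}\label{delta}
8\eta e^{2m}\le g,\qquad17\eta e^{2m}\,t\,|\Lambda_0|(3\ell)^\nu\le1 .
\end{equation}
This $\delta$ does not depend on $g$, because $t\ell^\nu$ is of order $g^{-1-\nu/2}$.

Cut each edge of $\Lambda$ at the multiples of $\ell$, and attach the incomplete end pieces to their neighbours. If the side of $\Lambda$ is less than $3\ell$, make no cuts. This partitions $\Lambda$ into a set $\mathcal B$ of blocks with sides less than $3\ell$. Call two blocks adjacent if their distance on the torus is at most $1$. A block is adjacent to at most $3^\nu$ blocks, itself included. Non-adjacent blocks are at distance greater than $\ell>r_0$.

For $J\subset\mathcal B$ let $\mh_J$ be the subspace with no excited sites outside the blocks of $J$. Let $P_J$ be the projector onto $\mh_J$, and $H_J$ the operator of the form $H$ restricted to $\mh_J$. By inclusion-exclusion,
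\begin{equation}\label{ts}
e^{-tH}=\sum_{S\subset\mathcal B}T_S,\qquad T_S=\sum_{J\subset S}(-1)^{|S\setminus J|}e^{-tH_J}P_J .
\end{equation}
Here $T_S=P_ST_SP_S$, and $T_\varnothing$ is the projector onto $\Omega$. We identify $\mh_S$ with the tensor product of the spaces in the blocks of $S$. Suppose that no block of $S'$ is adjacent to a block of $S''$. Then no $\Lambda_x$ meets both families, and every term of $H$ has zero expectation in $\Omega$. Hence $H_{J'\cup J''}=H_{J'}\otimes1+1\otimes H_{J''}$ for $J'\subset S'$, $J''\subset S''$, and so
\begin{equation}\label{fact}
T_{S'\cup S''}=T_{S'}\otimes T_{S''}\quad\text{on }\mh_{S'}\otimes\mh_{S''}.
\end{equation}

\begin{lemma}
$\|T_S\|\le\epsilon^{|S|}$.
\end{lemma}

\begin{proof}
For a block $b$ define
$$\chi_b(X)=\max_{y\in X}\bigl(1-\dist(y,b)/\ell\bigr)_+,\qquad\chi_b(\varnothing)=0 .$$
Then $\chi_b=1$ if $X$ meets $b$. Each site is at distance less than $\ell$ from at most $3^\nu$ blocks, so
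\begin{equation}\label{chi}
\sum_b\chi_b\le3^\nu|X|\le3^\nu\hlo .
\end{equation}
A change of $X$ inside $\Lambda_x$ affects at most $3^\nu|\Lambda_0|$ of the functions $\chi_b$. Each of them changes by at most $1$, and by at most $r_0/\ell$ if both the old and the new set meet $\Lambda_x$. Consequently Lemma 1 applies, with the above $m$ and $\lambda=mr_0/\ell$, to every function
\begin{equation}\label{f}
f=\mathrm{const}+\mu\sum_b\theta_b\chi_b,\qquad-1\le\theta_b\le1 .
\end{equation}

Attach an auxiliary qubit to each $b\in S$. Let $|J\rangle$ be the basis vector in which the qubits of $J$ are in the state $|1\rangle$ and the others in the state $|0\rangle$. Consider the subspace
$$\mathcal K=\bigoplus_{J\subset S}\mh_J\otimes|J\rangle\ \subset\ \mh_S\otimes(\mathbb C^2)^{\otimes S}.$$
It is defined by the condition that the qubit of every excited block is in the state $|1\rangle$. The form $H\otimes1$, restricted to $\mathcal K$, has the operator $\bigoplus_JH_J$.

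Let $|\pm\rangle=(|1\rangle\pm|0\rangle)/\sqrt2$, and let $\pi_b$ be the projector onto $|-\rangle$ in the qubit $b$. For $u\in\mh_S$ put
$$u(s)=2^{-|S|/2}\sum_{J\subset S}e^{-sH_J}P_Ju\otimes|J\rangle .$$
Then $u(0)=P_{\mathcal K}(u\otimes|+\rangle^{\otimes S})$, and by (\ref{ts})
\begin{equation}\label{flip}
\prod_{b\in S}\pi_b\;u(t)=2^{-|S|}\,T_Su\otimes|-\rangle^{\otimes S}.
\end{equation}
We use the time-dependent weight
$$F(s)=\mu\sum_{b\in S}\Bigl((1-\chi_b)\pi_b+\frac st\chi_b\Bigr),\qquad0\le s\le t .$$
It commutes with $P_{\mathcal K}$, because $1-\chi_b$ vanishes when $b$ is excited. Since $F(0)$ annihilates $u\otimes|+\rangle^{\otimes S}$, it annihilates $u(0)$. At the other end, $F(t)$ equals $\mu|S|$ on the range of $\prod_b\pi_b$.

Put $v(s)=e^{F(s)}u(s)$. For $s>0$ the vector $e^{2F}u(s)$ lies in $\mathcal K$ and in the form domain, so
$$\frac12\frac d{ds}\|v\|^2=\frac\mu t\sum_{b\in S}\langle v,\chi_bv\rangle-\re\,(H\otimes1)(e^Fv,e^{-F}v).$$
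In the basis $|\pm\rangle$ of the qubits, $F(s)$ is a direct sum of functions (\ref{f}). Apply Lemma 1 to each component of $v$, taking for $I$ the set of $x$ such that $\Lambda_x$ meets a block of $S$. Then $|I|\le|\Lambda_0|(3\ell)^\nu|S|$. By (\ref{chi}) and the choice of $t$, the first term on the right is at most $\frac g8\hlo[v]$. Hence (\ref{delta}) yields
$$\frac12\frac d{ds}\|v\|^2\le\frac{|S|}t\|v\|^2 .$$
Thus $\|v(t)\|\le e^{|S|}\|u\|$. By (\ref{flip}), $\|v(t)\|\ge2^{-|S|}e^{\mu|S|}\|T_Su\|$. Finally, $2e^{1-\mu}=\epsilon$.
\end{proof}

The rest is a standard use of the cluster expansion, which we spell out. Let $\Gamma=\zz\times\mathcal B$. Two points $(k,b),(k',b')$ are adjacent if $|k-k'|\le1$ and $b,b'$ are adjacent. Write $\overline M$ for the set of points adjacent to $M$. Then $M\subset\overline M$ and $|\overline M|\le d|M|$, where $d=3^{\nu+1}$.

For a finite $Y\subset\Gamma$ with time slices $S_k$ define
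$$w(Y)=\langle\Omega,\cdots T_{S_{k+1}}T_{S_k}\cdots\Omega\rangle .$$
An operator $A$ acting on a nonempty set $S_A$ of blocks may be inserted between the factors $j$ and $j+1$. We denote the resulting weight by $w_A(Y)$ and put $\hat A=\{j,j+1\}\times S_A$. Weights with two insertions are defined in the same way. By Lemma 2, each weight is bounded by $\epsilon^{|Y|}$ times the norms of the insertions.

Suppose that $Y$, together with the sets $\hat A$, splits into two mutually non-adjacent parts $M',M''$. Then the weight factorizes. Indeed, the slices satisfy $(M'_k\cup M'_{k+1})\cap(M''_k\cup M''_{k+1})=\varnothing$. So, by (\ref{fact}) and induction on $k$, the vector obtained after step $k$ is the tensor product of the vectors for the two parts.

We use the Koteck\'y--Preiss theorem \cite{KP} in the following form. Let $w(\varnothing)=1$, let $w$ be multiplicative over non-adjacent sets, and let $|w(Y)|\le\epsilon^{|Y|}$ with $\epsilon$ small in terms of $d$. Then for all finite $U\subset\Gamma$ and all $p\in\Gamma$
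\begin{equation}\label{kp}
Z(U):=\sum_{Y\subset U}w(Y)=\exp\sum_{Y\subset U}w^T(Y),\qquad\sum_{Y\ni p}|w^T(Y)|e^{|Y|}\le1 .
\end{equation}
Here $w^T(Y)$ vanishes unless $Y$ is nonempty and connected. It is a holomorphic function of the weights of the connected subsets of $Y$.

Let $\mathcal Y(M)$ be the family of finite sets all of whose components meet $\overline M$. A given point lies in at most $(ed)^n$ connected sets of size $n$. We can therefore fix $\epsilon=\epsilon(\nu)$ so that both (\ref{kp}) and
\begin{equation}\label{count}
\sum_{Y\in\mathcal Y(M)}(e^{2d+1}\epsilon)^{|Y|}\le e^{|M|}
\end{equation}
hold. Define $\langle A\rangle_U=Z(U)^{-1}\sum_{Y\subset U}w_A(Y)$. Summing over the components not adjacent to $\hat A$, we get
\begin{equation}\label{series}
\langle A\rangle_U=\sum_{Y\in\mathcal Y(\hat A),\,Y\subset U}w_A(Y)\,\rho(Y\cup\hat A),\qquad
\rho(M)=\exp\Bigl(-\!\!\sum_{Y'\subset U,\,Y'\cap\overline M\ne\varnothing}\!\!w^T(Y')\Bigr).
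\end{equation}
Since $|\rho(M)|\le e^{d|M|}$, the series converges uniformly in $U$ and $\Lambda$, and
\begin{equation}\label{one}
|\langle A\rangle_U|\le e^{(d+1)|\hat A|}\|A\| .
\end{equation}
The same formulas hold for two insertions, with $\hat A=\hat A_1\cup\hat A_2$.

\begin{lemma}
Let $r$ be the distance in $\Gamma$ between $\hat A_1$ and $\hat A_2$. Then, for some $C=C(\nu)$,
$$|\langle A_1A_2\rangle_U-\langle A_1\rangle_U\langle A_2\rangle_U|\le C^{|\hat A_1|+|\hat A_2|}e^{-r/4}\|A_1\|\|A_2\| .$$
\end{lemma}

\begin{proof}
Let $\|A_i\|=1$ and $n=|\hat A_1|+|\hat A_2|$. By (\ref{one}) we may assume $r\ge8$. Expand $\langle A_1A_2\rangle_U$ in sets $Y$, and $\langle A_1\rangle_U\langle A_2\rangle_U$ in pairs $Y_1,Y_2$. By (\ref{count}), the terms with $|Y|\ge r/4$, or with $|Y_1|+|Y_2|\ge r/4$, contribute at most $2e^{(d+1)n}e^{-r/4}$.

The remaining terms correspond to each other through $Y=Y_1\cup Y_2$. The sets $M_i=Y_i\cup\hat A_i$ are at distance greater than $3r/4$, so the weight factorizes. Moreover, $\rho(M_1\cup M_2)=\rho(M_1)\rho(M_2)e^\Delta$, where $\Delta$ is the sum of $w^T(Y')$ over the sets $Y'\subset U$ meeting both $\overline M_1$ and $\overline M_2$. Connected sets of this kind have at least $r/4$ points. Thus $|\Delta|\le d|M_1|e^{-r/4}$ and
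$$|\rho(M_1\cup M_2)-\rho(M_1)\rho(M_2)|\le e^{2d(|M_1|+|M_2|)}e^{-r/4}.$$
It remains to sum over $Y_1,Y_2$ using (\ref{count}).
\end{proof}

To prove 1), let $\zeta_x=0$, $T=e^{-tH}$ and $U=\{1,\ldots,n\}\times\mathcal B$. Then $Z(U)=Z_n:=\langle\Omega,T^n\Omega\rangle$. Insert $|u\rangle\langle\Omega|$ at $j=0$ and $|\Omega\rangle\langle v|$ at $j=n$, with arbitrary unit vectors $u,v$. Lemma 3 and (\ref{one}) give
$$\bigl\|T^n-Z_n^{-1}|T^n\Omega\rangle\langle T^n\Omega|\bigr\|\le C_\Lambda Z_ne^{-n/4},\qquad\|T\|^n\le C_\Lambda Z_n,$$
with $C_\Lambda$ independent of $n$. Let $s_2$ be the second min-max value of the positive operator $T$, counted from the top. The first inequality implies $s_2^n\le C_\Lambda\|T\|^ne^{-n/4}$, and hence $s_2\le e^{-1/4}\|T\|$. So $H$ has a simple ground state with a gap of at least $1/(4t)$, which is a fixed multiple of $g$. The second inequality shows that $\langle\Omega,\Omega_\Lambda\rangle\ne0$.

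It follows that $\langle\Omega_\Lambda,A\Omega_\Lambda\rangle$ is the limit of $\langle A\rangle_U$ for $U=\{-n+1,\ldots,n\}\times\mathcal B$, with $A$ inserted at $j=0$. This limit is the series (\ref{series}) with $U=\Gamma$. For a fixed $Y$, the weights $w_A(Y)$ and $w^T(Y)$ do not depend on $\Lambda$ once $\Lambda$ is large. The tails of both series in (\ref{series}) are uniformly small, by (\ref{kp}) and (\ref{count}). This proves 2). Statement 3) follows from Lemma 3, because $r\ge\dist(V_1,V_2)/(3\ell)-1$ for large $\Lambda$, and $\ell$ is of order $g^{-1/2}$.

For 4), fix a real parameter value $z_0$. Let $\zeta_x(z)$ be $\phi_x(z)-\phi_x(z_0)$ minus its expectation in $\Omega$. By the Cauchy estimates, (\ref{a3}) holds in a complex neighbourhood of $z_0$ independent of $x$ and $\Lambda$. There the $H_J$ are holomorphic families of type (B), so their semigroups are holomorphic in $z$ \cite[Sections VII.4 and IX.2]{K}. Hence all the weights are holomorphic. The series (\ref{series}) for $\omega(A)$ converges uniformly in this neighbourhood, which proves 4).

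\section{Proof of Theorem 3}

In both examples each site carries a label qubit with a conserved occupation number $\sigma_x\in\{0,1\}$. Exciting a label costs energy of order $g=1-\alpha$, but removes a constraint on the other qubits. The perturbation then gains energy over a large region, and this causes a level crossing.

Let $\Omega_x$ be the state with all qubits at $x$ unoccupied. Let $h_x$ be the number of occupied qubits in $\Lambda_x$, and $N$ their total number. We will choose operators $K_x$ on $\Lambda_x$ with $0\le K_x\le(2\nu+1)^2q_x$, and define $\phi_x^{(r)}$ by
$$h_x+\phi_x^{(r)}=gh_x+\theta K_x,\qquad\theta=\tfrac12(2\nu+1)^{-2}.$$
For $g\le1/2$ this gives $-\alpha h_x\le\phi_x^{(r)}\le0$. The bounded part $\phi_x^{(b)}$ will be either $0$ or $-\beta(s_x+s_x^*)$, where $s_x$ is the lowering operator of a second qubit at $x$. Thus (\ref{split}) holds, and
$$H_\Lambda=g'N+\theta\sum_xK_x+\sum_x\phi_x^{(b)},\qquad g'=(\nu+1)g .$$
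For any operator $Q$, any $a>0$ and any real $\beta$,
\begin{equation}\label{sq}
aQ^*Q-\beta(Q+Q^*)\ge-\beta^2/a .
\end{equation}
With $Q=\pm s_x$ and $a=g/2$ this proves the last assertion of the theorem.

Let $|x|=x_1+\dots+x_\nu$ and
$$D=\{x\in\zz^\nu:\ x_i\ge0,\ |x|<\ell\},$$
where the integer $\ell$ will be chosen below. The shell $|x|=r$ has $m_r=\binom{r+\nu-1}{\nu-1}\asymp(r+1)^{\nu-1}$ points, and $|D|\asymp\ell^\nu$. The implied constants depend only on $\nu$. A bond of $D$ is a pair $x,y\in D$ with $y=x+e_i$. To it we assign
$$c_{xy}=\frac{x_i+1}{(r+\nu)m_r},\qquad r=|x| .$$
Since $m_{r+1}=m_r(r+\nu)/(r+1)$, we have
\begin{equation}\label{urn}
\sum_yc_{xy}=\frac1{m_{|x|}}\quad(|x|<\ell-1),\qquad\sum_xc_{xy}=\frac1{m_{|y|}}\quad(y\ne0).
\end{equation}
Hence there is a random path $\xi_0=0,\xi_1,\ldots,\xi_{\ell-1}$, the P\'olya urn, which uses the bond $xy$ with probability $c_{xy}$. Its point $\xi_r$ is uniform on the shell $r$.

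\medskip
{\bf Part a).} Place a copy of $D$ in each cell of the lattice $\ell\zz^\nu$. In one copy put
$$Q_{xy}=\sqrt{c_{xy}}\,\bigl(\sqrt{m_{|y|}}\,s_y-\sqrt{m_{|x|}}\,s_x\bigr),\qquad K=(1-\sigma_0)s_0^*s_0+\sum_{xy}Q_{xy}^*Q_{xy}.$$
Let $K_x$ collect the bonds starting at $x$, with the first term included in $K_0$. By (\ref{urn}), $\|Q_{xy}\|\le2$, so $K_x$ obeys the required bound. Let $\phi_x^{(b)}=-\beta(s_x+s_x^*)$ on the copies of $D$, and $\phi_x^{(b)}=0$ elsewhere. The cells do not interact. Denote by $E_0(\beta)$ and $E_1(\beta)$ the lowest energies of one cell in the sectors $\sigma_0=0$ and $\sigma_0=1$.

Let $v$ be a vector with $\sigma_0=0$. Write $\sqrt{m_r}\,s_{\xi_r}v$ as $s_0v$ plus the $r$ increments along the path. The Cauchy--Schwarz inequality gives
$$\sum_{|x|=r}\|s_xv\|^2=\mathbb E\,\|\sqrt{m_r}\,s_{\xi_r}v\|^2\le\ell\,K[v].$$
So $\sum_{x\in D}s_x^*s_x\le\ell^2K$ in this sector, and (\ref{sq}) implies
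$$E_0(\beta)\ge-\beta^2\ell^{\nu+2}/\theta .$$
In the sector $\sigma_0=1$ use the trial state $(\Omega+u)/\sqrt2$ for the second qubits, where
$$u=\sum_{x\in D}(\ell m_{|x|})^{-1/2}s_x^*\Omega .$$
This $u$ is a unit vector annihilated by all $Q_{xy}$. Therefore, for some $c_1=c_1(\nu)>0$,
$$E_1(\beta)\le\tfrac32g'-\beta\ell^{-1/2}\sum_{r<\ell}\sqrt{m_r}\le\tfrac32g'-c_1\beta\ell^{\nu/2}.$$
Let $\ell$ be the largest integer with $6g'\ell^2<\theta c_1^2$, and let $\beta_1=\frac12\theta c_1\ell^{-2-\nu/2}$. The two bounds give $E_1(\beta_1)<E_0(\beta_1)$, whereas $E_0(0)=0<E_1(0)$. By continuity, $E_0(\beta)=E_1(\beta)$ for some $\beta<\beta_1$. At this $\beta$ every cell has a degenerate ground state. Since $\beta_1\asymp g^{1+\nu/4}$, part a) is proved.

\medskip
{\bf Part b).} Give each site $y$ a further $\nu$ qubits, with lowering operators $s_{y,i}$. The $i$-th of them represents the bond from $y-e_i$ to $y$. For all $x$ put
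$$Q_x=\lambda s_x+\sum_{i=1}^\nu(s_{x+e_i,i}-s_{x,i}),\qquad K_x=(1-\sigma_x)Q_x^*Q_x,\qquad\phi_x^{(b)}=-\beta(s_x+s_x^*),$$
where
$$\lambda^2=\frac1{|D|R_\ell}\le1,\qquad R_\ell=\sum_{r<\ell}\frac1{m_r}.$$
On the torus $\sum_xQ_x=\lambda\sum_xs_x$. So, by (\ref{sq}), the energy per site in the sector $\sigma\equiv0$ is at least
\begin{equation}\label{empty}
-\frac{\beta^2}{\theta\lambda^2}=-\frac{\beta^2|D|R_\ell}\theta .
\end{equation}
In the sector $\sigma\equiv1$ it is at least $g'-\beta^2/g'$, which is nonnegative if $\beta\le g'$.

We now construct a state of lower energy. Let $j_{xy}$ be $c_{xy}$ times the number of points $z\in D$ with $|z|>|x|$. By (\ref{urn}), the inflow of $j$ exceeds its outflow by $1$ at each point of $D\setminus\{0\}$. Also $\sum j_{xy}^2\le|D|^2R_\ell$, because $c_{xy}\le1/m_{|x|}$ and the $c_{xy}$ leaving one shell sum to $1$. Hence the vector
$$u=\sum_{x\in D}s_x^*\Omega+\lambda\sum_{xy,\ y=x+e_i}j_{xy}\,s_{y,i}^*\Omega$$
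satisfies $\|u\|^2\le2|D|$, and $Q_xu=0$ for all $x\ne0$.

If the side of $\Lambda$ is at least $\ell$, then $\Lambda$ contains at least $|\Lambda|/(2\ell)^\nu$ disjoint cubes of side $\ell$. In each of them set the label at the corner equal to $1$, and use the translate of $(\Omega+u/\|u\|)/\sqrt2$. Leave all other qubits unoccupied. Each $Q_x$ is a sum of lowering operators, so every $K_x$ annihilates this product state. Its energy per cube is at most $\frac32g'-\beta\sqrt{|D|/2}$. Choose
$$\beta=3\sqrt2\,g'|D|^{-1/2}.$$
Then the energy per site is at most $-c_2\beta|D|^{-1/2}$, for some $c_2=c_2(\nu)>0$. This is below (\ref{empty}) provided that
$$3\sqrt2\,g'|D|R_\ell<\theta c_2 .$$
Take the largest such $\ell$. For small $g$ we then have $\beta\le g'$, $|D|R_\ell\asymp1/g$, and $\beta\asymp g^{3/2}R_\ell^{1/2}$. Now $R_\ell=\ell\asymp g^{-1/2}$ for $\nu=1$, $R_\ell\asymp|\ln g|$ for $\nu=2$, and $R_\ell\le2$ for $\nu\ge3$. This is the asserted size of $\beta$.

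We have shown that the lowest energy is attained in a sector with non-constant $\sigma$. A suitable translation maps this sector to a different one with the same energy. Hence the ground state is degenerate.

\section{Proof of Theorem 4}

Take the systems of Theorem 3 b) for a sequence $g_j=1-\alpha_j\to0$, and mark their data by the index $j$. Let $\mh_x$ be the tensor product of all the spaces $\mh_x^{(j)}$, formed with the reference vectors $\Omega_x^{(j)}$. Define
$$A_x=\sum_j\bigl(h_x^{(j)}+g_j^{-1}\theta K_x^{(j)}\bigr),\qquad\psi_x^{(j)}=-\frac{\beta_j}{g_j}\bigl(s_x^{(j)}+s_x^{(j)*}\bigr).$$
The summands of $A_x$ are nonnegative, act on different factors, and annihilate the reference vectors. So $A_x$ is a self-adjoint operator, diagonal in a product of their eigenbases. It satisfies (\ref{ax}), since $\sum_jh_x^{(j)}\ge q_x$. By Theorem 3 b), $\|\psi_x^{(j)}\|=\beta_j/g_j\to0$.

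The operator $\sum_{x\in\Lambda}(A_x+\psi_x^{(j)})$ is a sum of independent Hamiltonians, one in each factor. In every factor except the $j$-th, the ground state is the reference vector. In the $j$-th factor the Hamiltonian is $g_j^{-1}H_\Lambda^{(j)}$, whose ground state is degenerate for all large $\Lambda$. This proves the theorem.

\end{document}
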